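\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gid}{\gamma^{\mathrm{ID}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CellSpace}{\rule[-10pt]{0pt}{26pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A Sharp Bound on Identifying Codes in Terms of the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{identifying code} is a set of vertices that meets the closed neighborhoods of a graph in nonempty, pairwise distinct sets.
Foucaud, Klasing, Kosowski and Raspaud [DAM, 2012] conjectured that a connected twin-free graph with $n$ vertices and maximum degree $\Delta$ has an identifying code of size $n-n/\Delta+O(1)$.
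Even the order of magnitude remained open: the best general bound, by Foucaud and Perarnau [EJC, 2012], was $n-\Omega(n/\Delta^3)$.

We prove that every twin-free graph without isolated vertices has an identifying code of size at most $n-n/(\Delta+2)$.
This is exactly tight for every even $\Delta$.
It settles the order of magnitude and gives the conjecture with $\Delta+2$ in place of $\Delta$.
Further, we show that \emph{every} inclusion-minimal identifying code has size at most $n-n/(\Delta+3)$.
We also prove the tight bound $n-\gamma/2$, where $\gamma$ is the domination number.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph on $n$ vertices and let $N[v]$ denote the closed neighborhood of a vertex $v$.
A set $C\subseteq V$ is an \emph{identifying code}, or simply a \emph{code}, if the sets $N[v]\cap C$ for $v\in V$ are nonempty and pairwise distinct.
This notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL}.
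A code exists if and only if $G$ is \emph{twin-free}, i.e., no two vertices have the same closed neighborhood.
(Equal open neighborhoods are allowed.)
We write $\gid(G)$ for the smallest size of a code and $\gamma(G)$ for the smallest size of a dominating set.
A code is \emph{minimal} if none of its proper subsets is a code.

A twin-free graph with at least one edge satisfies $\gid(G)\le n-1$, see Gravier and Moncel~\cite{GM}.
Foucaud et al.~\cite{extremal} characterized the connected graphs attaining this bound.
All of them have a vertex of degree at least $n-2$, which raises the question of how many vertices can be left out of a code when the degrees are small.

\begin{conjecture}[Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR}]
There is a constant $c$ such that every connected twin-free graph with $n\ge2$ vertices and maximum degree $\Delta$ satisfies $\gid(G)\le n-\frac n\Delta+c$.
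\end{conjecture}

For triangle-free graphs, the bound $n-n/(\Delta+o(\Delta))$ was shown in~\cite{FKKR}.
Chakraborty, Foucaud, Henning and Lehtil\"a later proved the conjecture for trees~\cite{trees} and for all triangle-free graphs~\cite{trianglefree}.
Much less is known in general.
The first bound was $n-\Omega(n/\Delta^5)$~\cite{extremal}.
Foucaud and Perarnau~\cite{FP} improved it to $n-\Omega(n/\Delta^3)$, and obtained $n-\Omega(n/\Delta)$ for regular graphs and for graphs of bounded clique number.
To our knowledge, it has remained open whether $n-\Omega(n/\Delta)$, or even $n-\Omega(n/\Delta^2)$, holds for all graphs.

\subsection{Our Results}
We answer this question and determine the best constant.
In all our statements, $G$ is a twin-free graph on $n$ vertices with no isolated vertex and with maximum degree at most $\Delta$.

\begin{theorem}\label{thm:main}
We have
\[
\gid(G)\le n-\frac{n}{\Delta+2},
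\]
and a code of at most this size can be found in polynomial time.
\end{theorem}

Almost the same bound is reached by deleting redundant vertices from $V$ one by one, in an arbitrary order.

\begin{theorem}\label{thm:minimal}
Every minimal code of $G$ has size at most $n-\frac{n}{\Delta+3}$.
\end{theorem}

Our argument also gives a bound that does not involve degrees.
For trees other than the path on four vertices, it is known that $\gid\le n-\gamma$~\cite{trees}.
For general graphs, exactly a factor of two is lost.

\begin{theorem}\label{thm:domination}
We have $\gid(G)\le n-\frac12\gamma(G)$.
\end{theorem}

The table compares the number of vertices that we can leave out of a code with what the examples of Section~\ref{sec:lower} allow.

\begin{center}
\begin{tabular}{c|c|c}
Setting & $n-\gid(G)$ is at least & Examples with at most \\
\hline
even $\Delta$ & $\frac{n}{\Delta+2}$ & $\frac{n}{\Delta+2}$ \CellSpace\\
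\hline
odd $\Delta\ge3$ & $\frac{n}{\Delta+2}$ & $\frac{n}{\Delta+1}$ \CellSpace\\
\hline
large connected graphs & $\frac{n}{\Delta+2}$ & $\frac{n}{\Delta}$ \CellSpace\\
\hline
no degree bound & $\frac12\gamma(G)$ & $\frac12\gamma(G)$ \CellSpace\\
\end{tabular}
\end{center}

We do not prove the conjecture in its exact form.
Theorem~\ref{thm:main} gives it up to a factor $1+2/\Delta$ in the number of omitted vertices, and the graphs showing that $\Delta+2$ is needed have components of order $\Delta+2$.
However, the identity $\frac n\Delta-\frac n{\Delta+2}=\frac{2n}{\Delta(\Delta+2)}$ yields the exact form when the maximum degree is large.

\begin{corollary}
The conjecture holds with $c=2$ for all graphs with $n\le\Delta(\Delta+2)$.
In particular, it holds for all graphs with $\Delta\ge\sqrt n$ and for all graphs of diameter two.
\end{corollary}

\paragraph*{Technique}
Our argument resembles the construction of distinguishing sets by Dvo\v r\'ak et al.~\cite{DFOPSV}, which they use to bound the functionality of random graphs.
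They sort the vertices into bins by their neighbors in a small set.
A bin with $b$ vertices is then repaired at the price of $b-1$ exceptional vertices, so every nonempty bin saves one vertex.
In a random graph, they control the sizes of the bins by a Poisson approximation.

Our accounting is similar, but we build the bins deterministically from a minimal code $C$.
For each $x\in C$, we join two vertices whose neighborhoods in $C$ have symmetric difference $\{x\}$.
The result is a forest, as in the classical proof of Bondy's theorem~\cite{Bondy}.
Related graphs on pairs of near-twins are used in~\cite{FP}.
The components of the forest are our bins.
A bin with $b$ vertices uses $b-1$ vertices of $C$, so the number of bins is the number of vertices outside $C$, up to one special bin.

A bin inside a closed neighborhood has at most $\Delta+1$ vertices.
The difficulty is that the other bins can be large.
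Here we use the symmetry of adjacency, as each vertex of $C$ is both a label of an edge of the forest and a member of a bin.
The main step, Lemma~\ref{lem:matching}, matches labels of the large bins to distinct small bins with room to spare.
Lemma~\ref{lem:pendant} then shows that this room is sufficient.
The only outside tools are Hall's theorem and the Helly property of subtrees of a tree.

\section{Bins of a Minimal Code}\label{sec:bins}
Throughout this section, $C$ is a minimal code of $G$ and $g=n-|C|$.

\subsection{The Forest}
We add a dummy element $\bot$ with $N[\bot]=\emptyset$, which belongs to no closed neighborhood.
The \emph{trace} of $v\in V\cup\{\bot\}$ is $\tr(v)=N[v]\cap C$.
Since $C$ is a code, all $n+1$ traces are distinct.
For $x\in C$, we have $x\in\tr(v)$ if and only if $v\in N[x]$.

An \emph{$x$-pair} is a pair of elements of $V\cup\{\bot\}$ whose traces have symmetric difference $\{x\}$.
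By minimality, there is an $x$-pair for each $x\in C$.
We choose one, denote it by $e_x$, and call $x$ its \emph{label}.
Let $F$ be the graph on $V\cup\{\bot\}$ with the edges $e_x$.
In what follows, edges, paths and subtrees are those of $F$, while neighborhoods and cliques are those of $G$.
We identify a subtree with its vertex set, and its \emph{labels} are the labels of its edges.

\begin{lemma}\label{lem:forest}
The graph $F$ is a forest with $g+1$ components.
Let $K$ be a component and let $x\in C$.
\begin{enumerate}
\item If $x$ is not a label of $K$, then $K\subseteq N[x]$ or $K\cap N[x]=\emptyset$.
\item If $x$ is a label of $K$, then $K\cap N[x]$ is one of the two components of $K-e_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Crossing the edge $e_x$ changes the trace exactly in $x$.
Thus, the traces of the ends of a trail differ exactly in the labels of that trail.
In particular, $F$ has no cycle, and so it has $n+1-|C|$ components.
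Moreover, $N[x]$ contains exactly one of two given elements of $K$ if and only if $e_x$ lies on the path between them.
\end{proof}

We call the components of $F$ \emph{bins} and write $B(v)$ for the bin containing $v$.
The \emph{root bin} is $R=B(\bot)$, so there are exactly $g$ other bins.
For a label $x$ of a bin $K$, we call $\sigma(x)=K\cap N[x]$ the \emph{side} of $x$.

A bin is \emph{covered} if it is contained in $N[x]$ for some $x\in C$, and \emph{uncovered} otherwise.
The root bin is uncovered.
A label of an uncovered bin $K$ is \emph{inner} if it lies in $K$, and \emph{outer} otherwise.
An inner label $x$ satisfies $x\in\sigma(x)$.

\begin{observation}\label{obs:uncovered}
If $v$ lies in an uncovered bin $K$, then all vertices of $\tr(v)$ are labels of $K$.
Consequently, all outer labels and all labels of covered bins lie in covered bins.
\end{observation}
\begin{proof}
The first claim follows from Lemma~\ref{lem:forest}.
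Since $x\in\tr(x)$ for $x\in C$, it implies that a vertex of $C$ in an uncovered bin is an inner label of that bin.
\end{proof}

\subsection{Matching the Outer Labels}
A covered bin may contain many outer labels.
The vertices of $C$ that tell these labels apart must then lie in further bins.
This gives each outer label a bin of its own.

\begin{lemma}\label{lem:matching}
We can assign pairwise distinct covered bins $K_a$ to the outer labels $a$ so that $K_a\subseteq N[a]$ and $K_a\cap C\ne\emptyset$.
\end{lemma}
\begin{proof}
We verify Hall's condition.
Let $A$ be a set of outer labels.
No vertex of $A$ is a label of a covered bin.
Hence, by Lemma~\ref{lem:forest}, for a covered bin $K$ the set
\[
\tau(K)=N[v]\cap A
\]
is the same for all $v\in K$, and it consists of those $a\in A$ with $K\subseteq N[a]$.
We need $|A|$ distinct covered bins that meet $C$ and have nonempty $\tau$.

Let $K_1,\dots,K_m$ be the bins that meet $A$, and let $A_i=A\cap K_i$.
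These bins are covered, they meet $C$, and $\tau(K_i)\supseteq A_i$.
We say that a set \emph{cuts} $A_i$ if it contains some but not all vertices of $A_i$.
For $b\in A_h$ we have $\tau(K_h)=N[b]\cap A$, and $b$ is not a label of any $K_i$.
Thus, $\tau(K_h)$ cuts none of the sets $A_1,\dots,A_m$.

Now fix $i$ and delete edges from the tree $K_i$ as follows.
While two vertices of $A_i$ are connected, delete an edge of the path between them.
Each step increases the number of components meeting $A_i$ by one, so there are $|A_i|-1$ steps.
Each deleted edge separates, in $K_i$, two vertices of $A_i$ that no earlier deleted edge separates.
Therefore, as $d$ runs over the labels of the deleted edges, the sets $\sigma(d)\cap A_i$ are pairwise distinct nonempty proper subsets of $A_i$.

For each such $d$, the bin $B(d)$ is covered by Observation~\ref{obs:uncovered}, and it meets $C$.
The set $\tau(B(d))=N[d]\cap A$ intersects $A_i$ in $\sigma(d)\cap A_i$, so it cuts $A_i$.
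It cuts no $A_h$ with $h\ne i$, because $d$ is not a label of $K_h$.
It follows that the bins $B(d)$, taken over all $i$, are distinct from each other and from $K_1,\dots,K_m$.
Altogether, we have found $m+\sum_i(|A_i|-1)=|A|$ bins as required.
\end{proof}

We fix such an assignment and define the \emph{capacity} of an outer label $a$ as
\[
c(a)=\Delta+2-|K_a|.
\]
The sets $K_a$ and $\sigma(a)$ are disjoint subsets of $N[a]$.
Hence,
\begin{equation}\label{eq:capacity}
c(a)\ge|\sigma(a)|+1\ge2.
\end{equation}
For a subtree $X$ of an uncovered bin, let $c(X)$ be the sum of the capacities of the outer labels of $X$.

\subsection{Uncovered Bins}
We now bound the size of an uncovered bin by the capacities of its outer labels.
We call a subtree $X$ of an uncovered bin $K$ \emph{pendant} if it is a component of $K-e$ for some edge $e$, and $\sigma(w)\subseteq X$ for every label $w$ of $X$.

\begin{lemma}\label{lem:pendant}
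Let $X$ be a pendant subtree of an uncovered bin $K$.
If $X\subseteq N[x]$ for an inner label $x$ of $K$, then $|X|\le\max\{1,c(X)\}$.
\end{lemma}
\begin{proof}
Let $j$ be the number of outer labels of $X$, and let $Q_0$ be the set of those labels of $X$ that are inner labels of $K$.
Then $|X|=1+j+|Q_0|$, and $c(X)\ge2j$ by~\eqref{eq:capacity}.
This proves the lemma if $Q_0=\emptyset$, so suppose that $Q_0\ne\emptyset$.
We will show that $|X|\le2j+1\le c(X)$.

Note that $x\notin Q_0$, since $N[x]$ contains both ends of every edge of $X$.
We claim that $Q=Q_0\cup\{x\}$ is a clique contained in $X$.
Each $w\in Q_0$ satisfies $w\in\sigma(w)\subseteq X\subseteq N[x]$.
Thus, $x\in N[w]\cap K=\sigma(w)$, and in particular $Q\subseteq X$.
Root the tree $K$ at a vertex outside $X$.
For $w\in Q_0$, the side $\sigma(w)$ avoids the root, so it consists of a vertex and all its descendants.
Two such sides are nested or disjoint.
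Since they all contain $x$, they are nested.
Finally, $\sigma(w)\subseteq\sigma(w')$ implies $w\in N[w']$.
This proves the claim.

The trace of every vertex of $Q$ contains $Q_0$.
Hence, the path between two vertices of $Q$, which lies in $X$, has only outer labels.
The union of these paths is a tree with at most $j$ edges, so $|Q|\le j+1$.
Therefore, $|X|\le2j+1$.

It remains to find an outer label of $X$ with capacity at least $3$.
Take two vertices of $Q$ and a label $a$ of the path between them.
One of the two vertices, say $q$, satisfies $a\in N[q]$.
As $q$ is a label of $K$, it is not a label of $B(a)$, and so $B(a)\subseteq N[q]$.
The set $N[q]$ also contains $Q$, which is disjoint from $B(a)$.
Thus, $|B(a)|\le\Delta-1$.
If $K_a=B(a)$, this gives $c(a)\ge3$.
Otherwise, $N[a]$ contains the three disjoint nonempty sets $K_a$, $B(a)$ and $\sigma(a)$.
Then $|K_a|\le\Delta-1$, and again $c(a)\ge3$.
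\end{proof}

We apply Lemma~\ref{lem:pendant} first to the root bin.
A \emph{branch} is a component of $R-\bot$.
A vertex of $C$ is \emph{lone} if it forms a branch by itself.
Let $\ell$ be the number of lone vertices.

\begin{lemma}\label{lem:root}
Let $X$ be a branch and let $x$ be the label of the edge joining $X$ to $\bot$.
Then $X=\sigma(x)$, and one of the following holds.
\begin{enumerate}
\item The label $x$ is outer and $|X|\le c(x)$.
\item The label $x$ is inner and $|X|\le c(X)$.
\item The vertex $x$ is lone and $X=\{x\}$.
\end{enumerate}
In particular, $|R|-1\le c(R)+\ell$.
\end{lemma}
\begin{proof}
No side contains $\bot$, so $X=\sigma(x)$ and $X$ is pendant.
If $x$ is outer, we use~\eqref{eq:capacity}.
If $x$ is inner, then $x\in X$, and Lemma~\ref{lem:pendant} gives $|X|\le c(X)$ or $X=\{x\}$.
Summing over the branches uses each outer label of $R$ at most once.
\end{proof}

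\begin{lemma}\label{lem:other}
Let $K\ne R$ be an uncovered bin.
Then $K\subseteq N[x]\cup N[x']$ for some $x,x'\in C$, and $|K|\le\Delta+2+c(K)$.
\end{lemma}
\begin{proof}
Every vertex of $K$ has a nonempty trace, which consists of labels of $K$ by Observation~\ref{obs:uncovered}.
Thus, the subtrees $K\setminus\sigma(x)$, over the labels $x$ of $K$, have no common vertex.
By the Helly property, two of them are disjoint.
In other words, there are labels $x,x'$ with $\sigma(x)\cup\sigma(x')=K$.

Choose such an ordered pair with $|\sigma(x)|$ as large as possible, and let $X=K\setminus\sigma(x)$.
Then $X\subseteq\sigma(x')$ and $|K|\le\Delta+1+|X|$.
If $x'$ is outer, then $|X|\le c(x')\le c(K)$ by~\eqref{eq:capacity}, and we are done.

Suppose that $x'$ is inner, and let $w$ be a label of $X$.
One component of $K-e_w$ is contained in $X$, and the other properly contains $\sigma(x)$.
The latter cannot be $\sigma(w)$, since then $(w,x')$ would be a better pair.
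Hence, $X$ is pendant, and Lemma~\ref{lem:pendant} gives $|X|\le1+c(K)$.
\end{proof}

\section{Upper Bounds}
We call a covered bin \emph{free} if it is not of the form $K_a$, and we let $\cF$ be the set of free bins.
The results of Section~\ref{sec:bins} combine into one inequality.

\begin{proposition}\label{prp:count}
For every minimal code and every choice of its forest,
\[
n\le(\Delta+2)\bigl(g-|\cF|\bigr)+\sum_{K\in\cF}|K|+\ell.
\]
\end{proposition}
\begin{proof}
Let $u$ be the number of uncovered bins other than $R$, and let $A$ be the set of all outer labels.
By Lemma~\ref{lem:matching}, we have $g=u+|A|+|\cF|$.
By Lemmas~\ref{lem:root} and~\ref{lem:other}, the uncovered bins contain at most
\[
(\Delta+2)u+\sum_{a\in A}c(a)+\ell
\]
vertices of $G$.
The covered bins contain $\sum_{a\in A}|K_a|+\sum_{K\in\cF}|K|$ vertices.
We add these two numbers and use $|K_a|+c(a)=\Delta+2$.
\end{proof}

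\subsection{Arbitrary Minimal Codes}
\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $\cF_0$ be the set of covered bins disjoint from $C$.
They are free by Lemma~\ref{lem:matching}, and together they have at most $|V\setminus C|=g$ vertices.

Let $x$ be a lone vertex, so that $\tr(x)=\sigma(x)=\{x\}$.
Since $G$ has no isolated vertex, $x$ has a neighbor $b$.
We have $b\notin R$ because $\sigma(x)=\{x\}$, and hence $B(b)\subseteq N[x]\setminus\{x\}$ by Lemma~\ref{lem:forest}.
As $\tr(x)=\{x\}$, this implies $B(b)\in\cF_0$.
Thus, every lone vertex is adjacent to all vertices of some bin in $\cF_0$, and so $\ell\le\Delta|\cF_0|$.

Each of the remaining free bins has at most $\Delta+1$ vertices.
Proposition~\ref{prp:count} now gives
\[
n\le(\Delta+2)\bigl(g-|\cF_0|\bigr)+g+\Delta|\cF_0|\le(\Delta+3)g. \qedhere
\]
\end{proof}

\subsection{Codes without Lone Vertices}
For the sharp bounds, we remove the lone vertices by an exchange.
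It is modeled on the argument of Bollob\'as and Cockayne~\cite{BC} for dominating sets that induce as many edges as possible.

\begin{lemma}\label{lem:nolone}
In polynomial time, we can find a minimal code and a choice of its forest with no lone vertex.
\end{lemma}
\begin{proof}
Start with any minimal code $C$, obtained from $V$ by greedy deletion.
Suppose that for some $x\in C$, the only $x$-pair is $\{\bot,x\}$.
Then $\tr(x)=\{x\}$, so $x$ is isolated in $G[C]$.
Let $b$ be a neighbor of $x$, and note that $b\notin C$.
The trace of $b$ contains $x$ and differs from $\tr(x)$.
Thus, $b$ has a neighbor in $C\setminus\{x\}$.

Let $C'=(C\setminus\{x\})\cup\{b\}$.
The only two elements with the same trace on $C\setminus\{x\}$ are $\bot$ and $x$, and $b$ distinguishes them.
Hence, $C'$ is a code of the same size as $C$, and it induces more edges of $G$.
We replace $C$ by a minimal code contained in $C'$ and repeat.
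Each round either decreases the size of the code, or keeps the size and increases the number of induced edges.
So the process stops after $O(n^3)$ rounds.

At the end, we can choose $e_x\ne\{\bot,x\}$ for every $x\in C$.
A lone vertex $x$ would have $e_x=\{\bot,x\}$, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the code and the forest from Lemma~\ref{lem:nolone}.
We have $\ell=0$, and each free bin has at most $\Delta+1$ vertices.
By Proposition~\ref{prp:count}, we get $n\le(\Delta+2)g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
We use the same code and forest.
We build a dominating set and charge at most two of its vertices to each bin other than $R$.

For a free bin, take one vertex that covers it.
For an uncovered bin other than $R$, take the two vertices from Lemma~\ref{lem:other}.
For a bin $K_a$, take the vertex $a$.
It remains to dominate each branch $X=\sigma(x)$ of $R$.
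If $x$ is outer, it has already been taken.
Otherwise, $c(X)>0$ by Lemma~\ref{lem:root}, so $X$ has an outer label $a$.
We take $x$ and charge it to $K_a$.
Different branches have different labels, so $K_a$ is charged at most twice in total.
Therefore, $\gamma(G)\le2g$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The following examples are known~\cite{extremal,FP}.
We include the short verifications to show that our bounds are tight.
In each case, we use that a code meets every $N[u]$ and every symmetric difference $N[u]\mathbin{\triangle}N[v]$ with $u\ne v$.

\begin{proposition}
For every $\Delta\ge2$, there are arbitrarily large twin-free graphs with maximum degree $\Delta$ and no isolated vertex of each of the following kinds.
\begin{enumerate}
\item If $\Delta$ is even, graphs with $n-\gid(G)\le\frac n{\Delta+2}=\frac12\gamma(G)$.
\item Graphs with $n-\gid(G)\le\frac n{\Delta+1}$.
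\item Connected graphs with $n-\gid(G)\le\frac n\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first item, take disjoint copies of $K_{\Delta+2}$ with a perfect matching removed.
Let $u'$ be the non-neighbor of $u$ in its copy.
For distinct $u,v$ in one copy, we have $N[u]\mathbin{\triangle}N[v]=\{u',v'\}$.
Thus, a code omits at most one vertex of each copy.
Each copy has domination number $2$.

For the second item, take disjoint stars with $\Delta$ leaves.
Any two vertices of a star form either the closed neighborhood of a leaf, or the symmetric difference of the closed neighborhoods of two leaves.
Again, a code omits at most one vertex of each star.

For the third item, take a connected $\Delta$-regular graph.
Replace each vertex by a clique on $\Delta$ vertices, each of which inherits one of the original edges.
The resulting graph is connected, $\Delta$-regular and twin-free.
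The closed neighborhoods of two vertices in one clique differ only in their two outside neighbors.
Hence, a code omits at most one of the $\Delta$ outside neighbors of each clique.
Every vertex is an outside neighbor of exactly one of the $n/\Delta$ cliques.
\end{proof}

\section{Open Questions}
For even $\Delta$, Theorem~\ref{thm:main} determines the largest possible value of $\gid(G)/n$.
Two small gaps remain.
The first one is what is left of the conjecture of Foucaud, Klasing, Kosowski and Raspaud.

\begin{question}
For connected graphs, can $\Delta+2$ in Theorem~\ref{thm:main} be replaced by $\Delta$ at the cost of an additive constant?
\end{question}

\begin{question}
For odd $\Delta$, can $\Delta+2$ in Theorem~\ref{thm:main} be replaced by $\Delta+1$?
\end{question}

We also do not know whether the choice of the code in Lemma~\ref{lem:nolone} is needed.

\begin{question}
Does every minimal code have size at most $n-\frac n{\Delta+2}$?
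\end{question}

\end{document}
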